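\documentclass[11pt]{amsart}
\usepackage{amssymb, hyperref}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\quo}{quo}
\newcommand{\bmu}{{\boldsymbol\mu}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[The subnormalizer conjecture for $S_n$ and $A_n$]{The subnormalizer conjecture for\\ symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric group, alternating group, character values, subnormalizer, core towers, wreath products}
\subjclass[2020]{20C30, 20C15, 20B35, 05E10}

\begin{document}
\begin{abstract}
  We prove the subnormalizer conjecture of Moret\'o and Rizo, in its strong form, for all symmetric and alternating groups and all primes.
  For symmetric groups, one signed bijection works on an entire $p$-section.
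  The bijection is built by cutting $p$-core towers at rows prescribed by a cycle type.
  We also determine the subnormalizer of every $p$-element of these groups.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
Let $G$ be a finite group, $p$ a prime, and $v$ the $p$-adic valuation.
For $X\subseteq G$, let $\Irr^X(G)$ be the set of irreducible complex characters of $G$ that do not vanish identically on $X$.
The \emph{subnormalizer} of a $p$-element $x\in G$ is the subgroup
\begin{displaymath}
  \Sub_G(x)=\big\langle g\in G\mid \langle x\rangle \text{ is subnormal in }\langle x,g\rangle\big\rangle.
\end{displaymath}

The \emph{subnormalizer conjecture} of Moret\'o and Rizo (see \cite[Conjecture~B]{moreto}) predicts a bijection $\Irr^x(G)\to\Irr^x(\Sub_G(x))$ that preserves $v(\chi(1))$ and the field $\mathbf Q(\chi(x))$.
Its \emph{strong form} asks that $\chi(x)$ be preserved up to sign.
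The conjecture was proposed as an answer to Alperin's problem of finding local rules for character values.
If $x$ lies in only one Sylow $p$-subgroup $P$, then $x$ is called \emph{picky}.
In that case $\Sub_G(x)=N_G(P)$, and the statement refines McKay's conjecture.

Mart\'inez Madrid \cite[Theorems~A and~B]{martinez} proved the strong form for $S_n$ when $x$ is picky, and when $p=2$.
He left open the case of odd primes.
Results for other families, including Malle's work on groups of Lie type \cite{malle,malle2}, are surveyed in \cite{moreto}; see \cite{souza} for $p$-solvable groups.
We settle the open case, and treat the alternating groups as well:
\begin{theorem}
  \label{theorem:main}
  Let $G$ be $S_n$ or $A_n$, let $p$ be any prime, and let $x\in G$ be a $p$-element.
  There is a bijection $\Gamma:\Irr^x(G)\to\Irr^x(\Sub_G(x))$ such that
  \begin{displaymath}
    v(\Gamma\chi(1))=v(\chi(1))\quad\text{and}\quad \Gamma\chi(x)=\pm\chi(x)\quad\text{for all }\chi\in\Irr^x(G).
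  \end{displaymath}
\end{theorem}
For $S_n$ we prove more.
Write $\Sub(x)$ for $\Sub_{S_n}(x)$, and $\Sigma(x)$ for the set of permutations whose $p$-part is $x$.
These permutations commute with $x$, so they lie in $\Sub(x)$.
\begin{theorem}
  \label{theorem:section}
  For each $p$-element $x\in S_n$ there are a bijection
  \begin{displaymath}
    \Gamma:\Irr^{\Sigma(x)}(S_n)\to\Irr^{\Sigma(x)}(\Sub(x))
  \end{displaymath}
  and signs $\epsilon_\chi$ such that $\Gamma\chi(g)=\epsilon_\chi\chi(g)$ for all $g\in\Sigma(x)$.
  The bijection preserves $v(\chi(1))$ and commutes with multiplication by the sign character.
\end{theorem}
Thus $S_n$ and $\Sub(x)$ have the same non-zero rows of generalized decomposition numbers at $x$, up to one sign for each row.

Both theorems depend on knowing $\Sub(x)$.
We count fixed points as cycles of length one, and let $t_k=t_k(x)$ be the number of points that lie in cycles of $x$ of length less than $p^k$.
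For a power $b$ of $p$, let $N_b$ be the normalizer of a Sylow $p$-subgroup of $S_b$.
\begin{theorem}
  \label{theorem:structure}
  Let $x\in S_n$ be a $p$-element.
  \begin{enumerate}
  \item \label{item:dec} Suppose that $0<t_k<\min(p^k,n)$ for some $k$.
    Write $x=(x_1,x_2)\in S_{t_k}\times S_{n-t_k}$, where $x_1$ consists of the cycles of length less than $p^k$.
    Then $\Sub(x)=\Sub(x_1)\times\Sub(x_2)$.
  \item \label{item:picky} If $x$ consists of $a<p$ cycles, all of length $b$, then $\Sub(x)=N_b\wr S_a$.
  \item \label{item:wreath} Suppose that $n=ap^l$ and $t_l=p^l$, where $1\leq a<p$ and $l\geq1$.
    If $x$ has no fixed point, put $e=l$.
    Otherwise let $e\geq 1$ be least such that $t_i=p^i$ for all $e\leq i\leq l$.
    Then
    \begin{displaymath}
      \Sub(x)=S_{p^e}\wr\underbrace{S_p\wr\dotsb\wr S_p}_{l-e}\wr\, S_a.
    \end{displaymath}
  \item \label{item:all} In all other cases, $\Sub(x)=S_n$.
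  \end{enumerate}
\end{theorem}
For $p=2$, the subnormalizers were found in \cite{martinez}.
Here are some examples with $p=3$ and $n=54$:
\begin{displaymath}
  \begin{array}{l|l}
    \text{cycle type of }x & \Sub(x)\\\hline
    (27,27) & N_{27}\wr S_2\\
    (27,9,9,3,3,1,1,1) & S_3\wr S_3\wr S_3\wr S_2\\
    (27,9,9,3,1^6) & S_9\wr S_3\wr S_2\\
    (27,9,9,3,3,3) & S_{27}\wr S_2\\
    (9^6) & S_{54}
  \end{array}
\end{displaymath}
In Section~\ref{sec:alternating} we show that $\Sub_{A_n}(x)=\Sub(x)\cap A_n$ for $x\in A_n$.

Our method comes from the work of Ayyer, Prasad and Spallone on determinants of representations of $S_n$ \cite[Lemmas~10--12]{aps}.
They cut the $2$-core tower of a partition between two rows, split the valuation of the degree between the two pieces, and control the value at a transposition by following the rim-hooks that are removed.
We cut the $p$-core tower at a row $k$ with $t_k\leq p^k$.
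When $t_k<p^k$ the pieces label a character of a Young subgroup, and when $t_k=p^k$ they label a character of a wreath product.
Theorem~\ref{theorem:structure} shows that these two operations, together with the known case of a single cycle, always lead from $S_n$ to $\Sub(x)$.

Core towers are due to Macdonald \cite{macdonald1971}, and are also used in \cite{martinez}.
Signed correspondences between symmetric groups and wreath products, defined by quotients of partitions, appear in the work of Rouquier \cite{rouquier}, K\"ulshammer, Olsson and Robinson \cite{kor}, and Evseev \cite{evseev}.
Lemma~\ref{lemma:imprimitive} is a correspondence of this kind.

\section{Cutting the $p$-core Tower}
\label{sec:tower}
The facts about cores and quotients recalled here are in \cite[Section~2.7]{jk} and \cite{olsson}.

Let $b=p^k$.
We form $b$-quotients using $\beta$-sets whose size is divisible by $b$, and write $\quo_b\lambda=(\lambda^{(0)},\dotsc,\lambda^{(b-1)})$.
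The map $\lambda\mapsto(\core_b\lambda,\quo_b\lambda)$ is a bijection from partitions to pairs consisting of a $b$-core and a $b$-tuple of partitions, and
\begin{displaymath}
  |\lambda|=|\core_b\lambda|+b\sum_r|\lambda^{(r)}|.
\end{displaymath}
The hook-lengths of $\lambda$ divisible by $b$ are $b$ times the hook-lengths of the $\lambda^{(r)}$.
For the conjugate partition $\lambda'$,
\begin{equation}
  \label{eq:conjugate}
  \core_b(\lambda')=(\core_b\lambda)',\qquad (\lambda')^{(r)}=(\lambda^{(b-1-r)})'.
\end{equation}

The $p$-core tower of $\lambda$ is a $p$-ary tree.
Its root, in row $0$, carries $\core_p\lambda$, and the subtrees attached to the root are the towers of the components of $\quo_p\lambda$.
Let $w_i(\lambda)$ be the total size of the cores in row $i$.
If $u_i(\lambda)$ is the number of hook-lengths of $\lambda$ divisible by $p^i$, then $w_i=u_i-pu_{i+1}$.
Let $h(\lambda)$ be the product of the hook-lengths, so that the irreducible character $\chi^\lambda$ has degree $|\lambda|!/h(\lambda)$.
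Macdonald's formula \cite{macdonald1971} reads
\begin{equation}
  \label{eq:macdonald}
  (p-1)\,v(h(\lambda))=|\lambda|-\sum_{i\geq0}w_i(\lambda).
\end{equation}
For $\lambda=(n)$ this is $(p-1)v(n!)=n-\nu(n)$, where $\nu(n)$ is the sum of the digits of $n$ in base $p$.

The next lemma is the form of \cite[Lemma~11]{aps} that we need.
\begin{lemma}
  \label{lemma:cut}
  Let $b=p^k$, $\alpha=\core_b\lambda$ and $|\lambda|=|\alpha|+bw$. Then
  \begin{displaymath}
    v(h(\lambda))=v(h(\alpha))+w\,v(b!)+\sum_r v(h(\lambda^{(r)})).
  \end{displaymath}
\end{lemma}
\begin{proof}
  For $i\leq k$, the partitions $\lambda$ and $\alpha$ have the same $p^i$-core, so $u_i(\lambda)=u_i(\alpha)+wp^{k-i}$.
  For $i\geq k$, we have $u_i(\alpha)=0$ and $u_i(\lambda)=\sum_ru_{i-k}(\lambda^{(r)})$.
  Hence the tower of $\alpha$ is empty from row $k$ on, and
  \begin{displaymath}
    w_i(\lambda)=
    \begin{cases}
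      w_i(\alpha)&\text{if } i<k,\\
      \sum_r w_{i-k}(\lambda^{(r)})&\text{if } i\geq k.
    \end{cases}
  \end{displaymath}
  Apply (\ref{eq:macdonald}) to $\lambda$, $\alpha$ and each $\lambda^{(r)}$, and use $(p-1)v(b!)=b-1$.
\end{proof}

We also need the effect of the cut on character values.
Let $s_\lambda$ be the Schur function and $\pi_d$ the $d$th power sum.
For $g\in S_n$, let $\pi_g$ be the product of the $\pi_d$ over the cycle lengths $d$ of $g$, so that
\begin{displaymath}
  \pi_g=\sum_{\lambda}\chi^\lambda(g)s_\lambda.
\end{displaymath}
Take independent alphabets $Y_0,\dotsc,Y_{b-1}$, and a formal symbol $[\alpha]$ for each $b$-core $\alpha$.
The following is a standard form of the Murnaghan--Nakayama rule.
\begin{lemma}
  \label{lemma:mn}
  Fix $n$ and $b$.
  There are signs $\delta(\lambda)$ for $|\lambda|\leq n$, equal to $1$ on $b$-cores, such that the linear map
  \begin{displaymath}
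    \Phi(s_\lambda)=\delta(\lambda)\,[\core_b\lambda]\prod_r s_{\lambda^{(r)}}(Y_r)
  \end{displaymath}
  satisfies $\Phi(\pi_{bd}F)=\big(\sum_r\pi_d(Y_r)\big)\Phi(F)$ whenever $bd+\deg F\leq n$.
\end{lemma}
\begin{proof}
  Fix a large multiple $N$ of $b$, and identify $s_\lambda$ with $e_{\beta_1}\wedge\dotsb\wedge e_{\beta_N}$, where $\beta_i=\lambda_i+N-i$.
  By the bialternant formula, multiplication by $\pi_m$ becomes the derivation induced by $e_i\mapsto e_{i+m}$.
  Sort the factors by their residues modulo $b$, keeping the order within each residue class.
  Let $\delta(\lambda)$ be the sign of this rearrangement, divided by the corresponding sign for $\core_b\lambda$.
  The numbers of factors in the residue classes record $\core_b\lambda$, and the factors in class $r$ represent $s_{\lambda^{(r)}}$.
  For $m=bd$ the derivation acts on each class separately, as multiplication by $\pi_d$.
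\end{proof}

A partition of $b$ is either a $b$-core or one of the hooks $\gamma_r=(r+1,1^{b-1-r})$, where $0\leq r<b$.
The hook $\gamma_r$ has empty $b$-core, and its quotient is a single cell in position $r$.
Its degree is prime to $p$ by Lemma~\ref{lemma:cut}.
On a $b$-cycle, $\chi^{\gamma_r}$ takes the value
\begin{displaymath}
  \epsilon_r=(-1)^{b-1-r},
\end{displaymath}
and all other irreducible characters of $S_b$ vanish.
Taking $F=1$ and $d=1$ in Lemma~\ref{lemma:mn} gives $\delta(\gamma_r)=\epsilon_r$.

\section{Matching Characters}
\label{sec:matching}
Let $H\leq G\leq S_n$ and $X\subseteq H$.
We write $\sgn$ for the sign character of $S_n$ and for its restrictions.
Say that $(G,H)$ is \emph{matched on $X$} if there are a bijection $\Gamma:\Irr^X(G)\to\Irr^X(H)$ and signs $\epsilon_\chi$ such that
\begin{itemize}
\item[(a)] $v(\Gamma\chi(1))=v(\chi(1))$,
\item[(b)] $\Gamma\chi=\epsilon_\chi\chi$ on $X$,
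\item[(c)] $\Gamma(\sgn\cdot\chi)=\sgn\cdot\Gamma\chi$.
\end{itemize}
By (b), it is enough to give such a bijection between $\sgn$-stable sets that contain $\Irr^X(G)$ and $\Irr^X(H)$.
For the same reason, $X$ may be replaced by a subset, or by the union of its $H$-conjugates.
Matchings can be composed along a chain of subgroups.
Matchings of $(G_1,H_1)$ on $X_1$ and of $(G_2,H_2)$ on $X_2$ give a matching of $(G_1\times G_2,H_1\times H_2)$ on $X_1\times X_2$.

\begin{lemma}
  \label{lemma:young}
  Let $n=m+bw$, where $b=p^k$ and $0\leq m<b$.
  Then $(S_n,S_m\times S_{bw})$ is matched on the set of pairs $g=(g_1,g_2)$ such that all cycle lengths of $g_2$ are divisible by $b$.
\end{lemma}
\begin{proof}
  Let the cycle lengths of $g_2$ be $bd_1,bd_2,\dotsc$, and put $R=\prod_j\sum_r\pi_{d_j}(Y_r)$.
  Every partition $\alpha$ of $m$ is a $b$-core, so Lemma~\ref{lemma:mn} gives
  \begin{displaymath}
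    \Phi(\pi_g)=\sum_{|\alpha|=m}\chi^\alpha(g_1)[\alpha]R,\qquad \Phi(\pi_{g_2})=[\emptyset]R.
  \end{displaymath}
  Thus $\chi^\lambda(g)=0$ unless $|\core_b\lambda|=m$, and $\chi^\mu(g_2)=0$ unless $\core_b\mu=\emptyset$.

  Suppose that $\alpha=\core_b\lambda$ has size $m$.
  Let $\mu$ have empty $b$-core and the same $b$-quotient as $\lambda$, and put $\Gamma\chi^\lambda=\chi^\alpha\times\chi^\mu$.
  Every pair $(\alpha,\mu)$ with $\core_b\mu=\emptyset$ arises exactly once.
  Comparing coefficients gives
  \begin{displaymath}
    \delta(\lambda)\chi^\lambda(g)=\delta(\mu)\chi^\alpha(g_1)\chi^\mu(g_2),
  \end{displaymath}
  which is (b).
  Lemma~\ref{lemma:cut} gives $v(h(\lambda))=v(h(\alpha))+v(h(\mu))$.
  Since $m<b$, we also have $v(n!)=v(m!)+v((bw)!)$, and (a) follows.
  Property (c) follows from (\ref{eq:conjugate}).
\end{proof}

We now recall the characters of a wreath product $L\wr S_c$; see \cite[Chapter~4]{jk} or \cite[Chapter~I, Appendix~B]{macd}.
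Take an alphabet $Y_\theta$ for each $\theta\in\Irr(L)$.
The irreducible characters $\psi^\bmu$ are labelled by the partition-valued functions $\bmu$ on $\Irr(L)$ of total size $c$.
Suppose that the image of $g\in L\wr S_c$ in $S_c$ has cycles of lengths $d_1,d_2,\dotsc$, with cycle products $g_1,g_2,\dotsc\in L$ (each defined up to conjugacy).
Then
\begin{equation}
  \label{eq:wreath}
  \sum_\bmu\psi^\bmu(g)\prod_\theta s_{\bmu(\theta)}(Y_\theta)=\prod_j\sum_\theta\theta(g_j)\pi_{d_j}(Y_\theta).
\end{equation}
The degrees are
\begin{equation}
  \label{eq:degree}
  \psi^\bmu(1)=c!\prod_\theta\frac{\theta(1)^{|\bmu(\theta)|}}{h(\bmu(\theta))}.
\end{equation}
If $L\leq S_b$, then the sign of $g$ in $S_{bc}$ is $\prod_j\sgn(g_j)(-1)^{b(d_j-1)}$.
So (\ref{eq:wreath}) gives $\sgn\cdot\psi^\bmu=\psi^{\bmu^*}$, where
\begin{equation}
  \label{eq:twist}
  \bmu^*(\sgn\cdot\theta)=
  \begin{cases}
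    \bmu(\theta)&\text{if $b$ is even,}\\
    \bmu(\theta)'&\text{if $b$ is odd.}
  \end{cases}
\end{equation}
For a sign $\epsilon$, let $\mu^{[\epsilon]}$ be $\mu$ if $\epsilon=1$, and $\mu'$ if $\epsilon=-1$.
The substitution $\pi_d\mapsto\epsilon\pi_d$, made for all $d$, takes $s_\mu$ to $\epsilon^{|\mu|}s_{\mu^{[\epsilon]}}$.

\begin{lemma}
  \label{lemma:imprimitive}
  Let $b=p^k$.
  Let $X$ consist of those $g\in S_b\wr S_c$ whose cycle products are all $b$-cycles, with at most one exception, which must belong to a block fixed by $g$.
  Then $(S_{bc},S_b\wr S_c)$ is matched on $X$.
\end{lemma}
\begin{proof}
  Identify $\Irr(S_b)$ with the partitions of $b$.
  A cycle of length $d$ on the blocks, whose cycle product is a $b$-cycle, contributes one $bd$-cycle to $g$.
  So for $g\in X$ we have $\pi_g=F\prod_j\pi_{bd_j}$, where $F=\pi_y$ if there is an exceptional cycle product $y\in S_b$, and $F=1$ otherwise.
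  By Lemma~\ref{lemma:mn},
  \begin{displaymath}
    \Phi(\pi_g)=\Phi(F)\prod_j\sum_r\pi_{d_j}(Y_r).
  \end{displaymath}
  Here $\Phi(1)=[\emptyset]$, and
  \begin{displaymath}
    \Phi(\pi_y)=[\emptyset]\sum_r\epsilon_r\chi^{\gamma_r}(y)\pi_1(Y_r)+\sum_\alpha\chi^\alpha(y)[\alpha],
  \end{displaymath}
  with $\alpha$ running over the $b$-cores of size $b$.
  The substitution
  \begin{displaymath}
    \pi_d(Y_r)\mapsto\epsilon_r\pi_d(Y_{\gamma_r}),\qquad[\emptyset]\mapsto1,\qquad[\alpha]\mapsto\pi_1(Y_\alpha)
  \end{displaymath}
  therefore takes $\Phi(\pi_g)$ to the right side of (\ref{eq:wreath}).

  For a partition $\lambda$ of $bc$ whose $b$-core has size $0$ or $b$, define $\bmu$ by
  \begin{displaymath}
    \bmu(\gamma_r)=(\lambda^{(r)})^{[\epsilon_r]},\qquad
    \bmu(\alpha)=
    \begin{cases}
      (1)&\text{if }\alpha=\core_b\lambda,\\
      \emptyset&\text{otherwise.}
    \end{cases}
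  \end{displaymath}
  The map $\chi^\lambda\mapsto\psi^\bmu$ is injective.
  The substitution takes $\Phi(s_\lambda)$ to $\pm\prod_\theta s_{\bmu(\theta)}(Y_\theta)$, with a sign that depends only on $\lambda$.
  This proves (b).
  It also shows that characters outside the domain or the image of the map vanish on $X$.

  We have $v((bc)!)=c\,v(b!)+v(c!)$.
  If $\lambda$ has empty $b$-core, Lemma~\ref{lemma:cut} gives
  \begin{displaymath}
    v(\chi^\lambda(1))=v(c!)-\sum_rv(h(\lambda^{(r)})).
  \end{displaymath}
  If its core $\alpha$ has size $b$, the right side gains the term $v(b!)-v(h(\alpha))=v(\chi^\alpha(1))$.
  The hooks have degree prime to $p$, so in both cases this agrees with (\ref{eq:degree}).
  Hence (a) holds.

  Finally, $\gamma_r'=\gamma_{b-1-r}$ and $\epsilon_{b-1-r}=(-1)^{b-1}\epsilon_r$.
  By (\ref{eq:conjugate}), the function attached to $\lambda'$ is the function $\bmu^*$ of (\ref{eq:twist}), which proves (c).
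\end{proof}

For example, let $b=c=3$, and let $g$ have cycle type $(3,3,1,1,1)$.
With $y_r=\pi_1(Y_r)$, the coefficient of $[\emptyset]$ in $\Phi(\pi_g)$ is
\begin{displaymath}
  (y_0-2y_1+y_2)(y_0+y_1+y_2)^2=(y_0+y_2)^3-3(y_0+y_2)y_1^2-2y_1^3.
\end{displaymath}
Expanding in Schur functions, we find that $S_9$ and $S_3\wr S_3$ each have $17$ irreducible characters that are non-zero at $g$.
The absolute values $1,2,3,4$ occur $4,4,8,1$ times respectively.
Their squares add up to $108$, the order of the centralizer of $g$.

\begin{lemma}
  \label{lemma:lift}
  Let $H\leq G\leq S_b$, and suppose that $(G,H)$ is matched on a union $X$ of conjugacy classes of $H$.
  Then $(G\wr S_c,H\wr S_c)$ is matched on the set of elements of $H\wr S_c$ whose cycle products all lie in $X$.
\end{lemma}
\begin{proof}
  Let $g$ be such an element.
  By (\ref{eq:wreath}), a character $\psi^\bmu$ of $G\wr S_c$ vanishes at $g$ unless $\bmu$ is supported on $\Irr^X(G)$, and likewise for $H$.
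  For $\bmu$ so supported, define $\tilde\bmu$, supported on $\Irr^X(H)$, by $\tilde\bmu(\Gamma\chi)=\bmu(\chi)^{[\epsilon_\chi]}$.
  The substitution $\pi_d(Y_\chi)\mapsto\epsilon_\chi\pi_d(Y_{\Gamma\chi})$ takes the right side of (\ref{eq:wreath}) for $G$ to that for $H$.
  Hence
  \begin{displaymath}
    \psi^{\tilde\bmu}(g)=\psi^\bmu(g)\prod_\chi\epsilon_\chi^{|\bmu(\chi)|},
  \end{displaymath}
  which is (b).
  Property (a) follows from (\ref{eq:degree}).
  Properties (b) and (c) of the given matching force $\epsilon_{\sgn\cdot\chi}=\epsilon_\chi$, so (c) follows from (\ref{eq:twist}).
\end{proof}

The last matching involves Sylow normalizers, about which we use two known facts.
First, let $n=\sum_i a_ip^i$ with $0\leq a_i<p$.
A permutation with $a_i$ cycles of length $p^i$ for each $i$ is picky \cite[Theorem~4.2]{mmm}, and the normalizer of its Sylow subgroup is $\prod_iN_{p^i}\wr S_{a_i}$.
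Second, if $b=p^k$ and $P$ is the Sylow $p$-subgroup of $N_b$, then $N_b=P\rtimes(C_{p-1})^k$ and
\begin{equation}
  \label{eq:normalizer}
  N_b/[P,P]\cong(C_p\rtimes C_{p-1})^k.
\end{equation}
(For the normalizers, see \cite{olsson1976}.)
With the $b$ points identified with $\mathbf F_p^k$, the $i$th copy of $C_{p-1}$ scales the $i$th coordinate.
For odd $p$, its generator is a product of $p^{k-1}$ cycles of length $p-1$, so $\sgn$ is non-trivial on each factor in (\ref{eq:normalizer}).

Apart from property (c), the next lemma and its proof are in \cite{martinez}.
\begin{lemma}
  \label{lemma:cycle}
  Let $b=p^k$.
  Then $(S_b,N_b)$ is matched on the set $Z$ of $b$-cycles in $N_b$.
  Moreover $\Irr^Z(N_b)=\Irr(N_b/[P,P])$.
\end{lemma}
\begin{proof}
  We may assume that $k\geq1$.
  If $z$ and $g^{-1}zg$ are in $Z$, then $z\in P\cap gPg^{-1}$, so $g\in N_b$ because $z$ is picky.
  Thus $Z$ is one conjugacy class of $N_b$.
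  It contains every generator of $\langle z\rangle$, so characters take integer values on it.

  The group (\ref{eq:normalizer}) has $b$ irreducible characters $\theta$, all of degree prime to $p$.
  As $\theta(z)\equiv\theta(1)\pmod p$, none of them vanishes at $z$.
  The centralizer of $z$ has order $b$.
  By column orthogonality, these $b$ values are $\pm1$, and all other irreducible characters of $N_b$ vanish at $z$.
  So any bijection from the hooks to $\Irr^Z(N_b)$ satisfies (a) and (b).

  To obtain (c), it suffices to check that multiplication by $\sgn$ has equally many fixed points on the two sets.
  If $p=2$ there are none, since $z$ is odd.
  If $p$ is odd, one hook is self-conjugate.
  The group (\ref{eq:normalizer}) also has just one fixed character, the product of the unique non-linear characters of its factors.
\end{proof}

\section{Proof of Theorem~\ref{theorem:structure}}
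\label{sec:structure}
We will locate $\Sub(x)$ by asking which subsets and block systems are the only $x$-invariant ones of their shape.
The starting point is Malle's description \cite[Proposition~2.6]{malle}: for a $p$-element $x$ of any finite group $G$,
\begin{equation}
  \label{eq:malle}
  \Sub_G(x)=\langle N_G(P)\mid P\text{ is a Sylow $p$-subgroup of $G$ and } x\in P\rangle.
\end{equation}
It shows that subnormalizers commute with direct products.
They also commute with surjective homomorphisms.
Indeed, a Sylow subgroup containing the image of $x$ lifts to one containing $x$, and Sylow normalizers map onto Sylow normalizers.
By definition, $\Sub_M(x)\leq\Sub_G(x)$ whenever $x\in M\leq G$.

The connection between subnormalizers and unique fixed points is known (compare \cite{gmp,malle,malle2}).
We include a proof of the form that we use.
\begin{lemma}
  \label{lemma:fixed}
  Let $x\in M\leq G$ be a $p$-element.
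  Then $\Sub_G(x)\leq M$ if and only if $x$ fixes exactly one point of $G/M$.
  In that case $\Sub_M(x)=\Sub_G(x)$, and $g^{-1}xg\in M$ implies $g\in M$.
\end{lemma}
\begin{proof}
  Suppose that $x$ has exactly one fixed point.
  Then $|G:M|\equiv1\pmod p$, so each Sylow subgroup $P$ containing $x$ fixes a point of $G/M$, which can only be $M$.
  Since $N_G(P)$ permutes the fixed points of $P$, it lies in $M$.

  Conversely, suppose that $\Sub_G(x)\leq M$, so that $|G:M|$ is prime to $p$.
  Let $x$ fix $gM$, and choose a Sylow subgroup $Q$ of $gMg^{-1}$ containing $x$.
  Then $N_G(Q)\leq M$, and $Q$ and $g^{-1}Qg$ are both Sylow subgroups of $M$.
  They are conjugate in $M$, so $g\in N_G(Q)M=M$.
  The last assertions follow from this and (\ref{eq:malle}).
\end{proof}

Call $x\in S_n$ \emph{decomposable} if it satisfies the hypothesis of Theorem~\ref{theorem:structure}(\ref{item:dec}).
This cannot happen when $n=ap^l$ with $a<p$, because then $p^k$ divides $t_k$ for $k\leq l$, and $t_k=n$ for $k>l$.

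Call $x$ \emph{layered} if the following conditions hold:
\begin{itemize}
\item $n=bc$, where $b>1$ is a power of $p$ and $2\leq c\leq p$;
\item $x$ has exactly $c-1$ cycles of length $b$;
\item if $c=p$, then $x$ has a fixed point.
\end{itemize}
In this case we write $y\in S_b$ for the restriction of $x$ to the $b$ points outside its $b$-cycles.

\begin{lemma}
  \label{lemma:layered}
  If $x$ is layered, then $\Sub(x)=\Sub(y)\wr S_c$.
  The blocks are the $b$-cycles of $x$ and the set on which $y$ acts.
\end{lemma}
\begin{proof}
  Consider an $x$-invariant system of $c$ blocks of size $b$.
  Either $c<p$, or $c=p$ and $x$ has a fixed point, so $x$ fixes every block.
  The system must then be the one in the statement.
  By Lemma~\ref{lemma:fixed}, $\Sub(x)=\Sub_M(x)$, where $M=S_b\wr S_c$ is its stabilizer.

  Put $L=\Sub(y)$.
  Choose a Sylow subgroup $P$ of $S_b$ containing $y$, and a $b$-cycle $z\in P$.
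  Label the points so that $x=(y,z,\dotsc,z)$.
  Since $z$ is picky, $\Sub(z)=N_{S_b}(P)\leq L$.
  Hence $y$ and $z$ each fix exactly one point of $S_b/L$, and $x$ fixes exactly one point of $M/(L\wr S_c)\cong(S_b/L)^c$.
  So $\Sub(x)\leq L\wr S_c$.

  On the other hand, $\Sub(x)$ contains the subnormalizer of $x$ in the base group $S_b^c$, and so contains $L\times1\times\dotsb\times1$.
  It also maps onto $\Sub_{S_c}(1)=S_c$.
  Therefore it contains $L^c$, and equals $L\wr S_c$.
\end{proof}

\begin{lemma}
  \label{lemma:full}
  Suppose that the $p$-element $x\in S_n$ is not decomposable, is not layered, and does not consist of fewer than $p$ cycles of equal length.
  Then $\Sub(x)=S_n$.
\end{lemma}
\begin{proof}
  Let $p^k$ be the least cycle length of $x$.
  It occurs at least $p$ times.
  Otherwise $0<t_{k+1}<p^{k+1}$, which forces $t_{k+1}=n$, and this case was excluded.

  We make two observations.
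  \begin{itemize}
  \item[(i)] A collection of cycles of lengths at most $p^i$, with total length at least $p^i$, has a subcollection of total length exactly $p^i$.
  \item[(ii)] If $\Delta$ is a proper $x$-invariant subset containing a cycle of length $p^k$, then there are a cycle $C$ outside $\Delta$ and an $x$-invariant set $D\subseteq\Delta$ with $|D|=|C|$.
  \end{itemize}
  For (i), add the cycles in decreasing order of length.
  Each partial sum is divisible by the next length, so the sums cannot jump over $p^i$.
  For (ii), let $C$ be a shortest cycle outside $\Delta$, of length $p^i$.
  The case $i=k$ is clear.
  If $i>k$, then $0<t_i<n$, so $t_i\geq p^i$.
  All cycles shorter than $C$ lie in $\Delta$, and (i) applies.

  We first show that $\Sub(x)$ is transitive.
  If not, let $\Delta$ be an orbit containing a cycle of length $p^k$.
  By Lemma~\ref{lemma:fixed}, $\Delta$ is the only $x$-invariant set of its size.
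  But (ii) gives another, namely $(\Delta\setminus D)\cup C$.

  Next we show that $\Sub(x)$ is primitive.
  Suppose that it preserves a system $\mathcal B$ of $c\geq2$ blocks of size $b\geq2$.
  By Lemma~\ref{lemma:fixed}, $\mathcal B$ is the only $x$-invariant system with blocks of size $b$.
  Also $S_b\wr S_c$ has index prime to $p$.
  Since $\nu(bc)\leq\nu(b)\nu(c)$, computing $p-1$ times the valuation of this index gives
  \begin{displaymath}
    0=c(\nu(b)-1)+\nu(c)-\nu(bc)\geq(c-\nu(c))(\nu(b)-1).
  \end{displaymath}
  Thus $b$ is a power of $p$, or $c<p$.
  If $c<p$, then $x$ fixes every block, and we may apply (ii) to a block $\Delta$ containing a cycle of length $p^k$.
  Exchanging $C$ and $D$ gives a second invariant system unless $D=\Delta$, so $b=|C|$.
  In either case, $b=p^j$ for some $j\geq1$.

  Divide each cycle of length $p^i\geq b$ into the orbits of $x^{p^i/b}$.
  Since $b$ divides $t_j$, the shorter cycles can be packed into invariant sets of size $b$, using (i).
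  The result is an invariant system, so it is $\mathcal B$.

  Suppose that $x$ has $p$ cycles of the same length $p^i\geq b$.
  Choose a point in each, and let $B$ be the union of the orbits of these $p$ points under $x^{p^{i+1}/b}$.
  Then $|B|=b$, and the translates of $B$ partition the union of the $p$ cycles.
  This gives a second invariant system, which is impossible.
  So each length $p^i\geq b$ occurs fewer than $p$ times.
  In particular $k<j$, and $t_j\geq b$.

  If $t_j\geq2b$, then two blocks of $\mathcal B$ consist of cycles shorter than $b$.
  By (i), each contains an invariant set of size $b/p$, and exchanging these sets gives a second invariant system.
  Hence $t_j=p^j$.

  Whenever $i\geq j$ and $t_i=p^i<n$, we now have $t_{i+1}\leq p^{i+1}$.
  As $x$ is not decomposable, either $t_{i+1}=n$ or $t_{i+1}=p^{i+1}<n$.
  Starting from $i=j$, we reach an $i$ with $t_i=p^i$ and $t_{i+1}=n=c'p^i$, where $2\leq c'\leq p$.
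  As $x$ is not layered, $c'=p$ and $x$ has no fixed point.
  It follows that $t_{j+1}=pb$, and that all cycle lengths are divisible by $p$.
  Colour the points of each cycle of length at most $b$ cyclically with $p$ colours.
  The colour classes have size $b$, and $x$ permutes them cyclically.
  They can replace the $p$ blocks of $\mathcal B$ that are fixed by $x$, again contradicting uniqueness.
  So $\Sub(x)$ is primitive.

  If $n<2p$, then $x=1$ by the first paragraph, and $\Sub(x)=S_n$.
  Let $n\geq2p$.
  The group $\Sub(x)$ contains a Sylow subgroup $P$, and hence a $p$-cycle.
  A primitive group containing a transposition is $S_n$, which settles $p=2$.
  For odd $p$ we have $p\leq n-3$, and by Jordan's theorem \cite[Theorem~3.3E]{dm} a primitive group containing such a $p$-cycle contains $A_n$.
  The Frattini argument gives $S_n=A_nN_{S_n}(P)$, so $\Sub(x)=S_n$.
\end{proof}

We can now prove Theorem~\ref{theorem:structure}.
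In case (\ref{item:dec}), an invariant set of size $t_k<p^k$ contains only cycles shorter than $p^k$, so there is just one such set.
Lemma~\ref{lemma:fixed} lets us compute $\Sub(x)$ in $S_{t_k}\times S_{n-t_k}$, which gives the claim.
In case (\ref{item:picky}), $x$ is picky and (\ref{eq:malle}) applies.

The layered elements are exactly those in case (\ref{item:wreath}) with $a\geq2$ or $e<l$.
If $a\geq2$, then $(b,c)=(p^l,a)$.
If $a=1$ and $e<l$, then $(b,c)=(p^{l-1},p)$.
Either way $y$ falls under case (\ref{item:wreath}), with $a=1$ and the same $e$, so Lemma~\ref{lemma:layered} and induction give the stated wreath product.
Lemma~\ref{lemma:full} covers case (\ref{item:wreath}) with $a=1$ and $e=l$, as well as case (\ref{item:all}).
\qed

\section{Proof of Theorem~\ref{theorem:section}}
\label{sec:section}
To carry out an induction, we match the long cycles along with $\Sigma(x)$.
Let $Z(x)$ be the set of $n$-cycles in $\Sub(x)$ if $n$ is a power of $p$, and the empty set otherwise.
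\begin{lemma}
  \label{lemma:induction}
  For every $p$-element $x\in S_n$, the pair $(S_n,\Sub(x))$ is matched on $\Sigma(x)\cup Z(x)$.
\end{lemma}
\begin{proof}
  We use induction on $n$.
  If $\Sub(x)=S_n$, take the identity map.
  By Lemma~\ref{lemma:full}, three cases remain.

  Note first that a cycle of $g\in\Sigma(x)$ of length $p^id$, with $p\nmid d$, breaks into $d$ cycles of $x$ of length $p^i$.
  Consequently, if $g$ cyclically permutes $d<p$ blocks, each of which is a $b$-cycle of $x$, then $g$ acts on their union as a $bd$-cycle.
  The corresponding cycle product is therefore a $b$-cycle.

  Suppose that $x=(x_1,x_2)$ is decomposable, with $k$ as in Theorem~\ref{theorem:structure}(\ref{item:dec}).
  Then $n$ is not a power of $p$, and $\Sigma(x)=\Sigma(x_1)\times\Sigma(x_2)$.
  All cycle lengths of elements of $\Sigma(x_2)$ are divisible by $p^k$.
  In the chain
  \begin{displaymath}
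    S_n\geq S_{t_k}\times S_{n-t_k}\geq\Sub(x_1)\times\Sub(x_2)=\Sub(x),
  \end{displaymath}
  the first step is matched on $\Sigma(x)$ by Lemma~\ref{lemma:young}, and the second by induction.

  Suppose that $x$ consists of $a<p$ cycles of length $b$.
  All cycle products of elements of $\Sigma(x)\cup Z(x)$ are $b$-cycles.
  In the chain
  \begin{displaymath}
    S_n\geq S_b\wr S_a\geq N_b\wr S_a=\Sub(x),
  \end{displaymath}
  the first step is matched by Lemma~\ref{lemma:imprimitive}, and the second by Lemmas~\ref{lemma:cycle} and~\ref{lemma:lift}.

  Finally suppose that $x$ is layered.
  An element of $\Sigma(x)$ fixes the block on which $y$ acts, and restricts there to an element of $\Sigma(y)$.
  Its other cycle products are $b$-cycles, since $c-1<p$.
  An element of $Z(x)$ has a single cycle product, which is a $b$-cycle.
  So Lemma~\ref{lemma:imprimitive} matches the first step of the chain
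  \begin{displaymath}
    S_n\geq S_b\wr S_c\geq\Sub(y)\wr S_c=\Sub(x).
  \end{displaymath}
  By induction, $(S_b,\Sub(y))$ is matched on $\Sigma(y)\cup Z(y)$, and hence on the union of its $\Sub(y)$-conjugates.
  All the cycle products just listed lie in this union, so Lemma~\ref{lemma:lift} matches the second step.
\end{proof}
Restricting the matching to $\Sigma(x)$ gives Theorem~\ref{theorem:section}.
Restricting it to $\{x\}$ gives Theorem~\ref{theorem:main} for $S_n$.

\section{Alternating Groups}
\label{sec:alternating}
Let $n\geq2$, let $x\in A_n$ be a $p$-element, and put $H=\Sub(x)$ and $K=H\cap A_n$.
A Sylow normalizer of $S_n$ contains odd permutations (for odd $p$, by the Frattini argument), so $|H:K|=2$.

Call $x$ \emph{split} if it commutes with no odd permutation.
This happens exactly when its cycle lengths $b_1,\dotsc,b_s$ are odd and distinct.
In that case $p$ is odd, $x$ lies in a unique Sylow subgroup $P$, and
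\begin{equation}
  \label{eq:split}
  H=N_{S_n}(P)=N_{b_1}\times\dotsb\times N_{b_s}.
\end{equation}

\begin{lemma}
  \label{lemma:alternating}
  We have $\Sub_{A_n}(x)=K$.
\end{lemma}
\begin{proof}
  If $x$ is split, both groups equal $N_{A_n}(P)$.
  Otherwise, let $t$ be an odd permutation commuting with $x$, and put $K_0=\Sub_{A_n}(x)$.
  As $A_n/K\cong S_n/H$, Lemma~\ref{lemma:fixed} gives $K_0\leq K$.
  The element $t$ normalizes $K_0$, and $t^2\in K_0$.
  So $M=K_0\langle t\rangle$ satisfies $M\cap A_n=K_0$ and $S_n/M\cong A_n/K_0$.
  Lemma~\ref{lemma:fixed} now gives $H\leq M$, whence $K\leq K_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} for $A_n$]
  Let $\Gamma$ match $(S_n,H)$ on $\{x\}$.
  Let $G$ be $S_n$ or $H$, and call $\psi\in\Irr(G)$ \emph{fixed} if $\sgn\cdot\psi=\psi$.
  By Clifford theory, the irreducible characters of $G\cap A_n$ are of two kinds.
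  Each pair $\{\psi,\sgn\cdot\psi\}$ of non-fixed characters restricts to one irreducible character.
  Each fixed $\psi$ restricts to a sum $\psi_++\psi_-$ of two, which are interchanged by the odd elements of $G$.
  By property (c), $\Gamma$ induces the required bijection on the characters of the first kind that are non-zero at $x$.

  If $x$ is not split, an odd element of $H$ commutes with $x$.
  Then $\psi_\pm(x)=\psi(x)/2$ and $\psi_\pm(1)=\psi(1)/2$ in both groups.
  So $\psi_\pm\mapsto(\Gamma\psi)_\pm$ completes the bijection.

  Suppose now that $x$ is split, and put $q=b_1\dotsb b_s>1$.
  The centralizer of $x$ has order $q$ in each of $S_n$, $A_n$, $H$ and $K$.
  We claim that $S_n$ and $H$ each have exactly one fixed character with a constituent that is non-zero at $x$.

  By (\ref{eq:normalizer}) and (\ref{eq:split}), the abelian group $P/[P,P]$ has order $q$.
  So the centralizer of the image of $x$ in $K/[P,P]$ has order at least $q$.
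  Column orthogonality then shows that every character in $\Irr^x(K)$ has $[P,P]$ in its kernel.
  By Lemma~\ref{lemma:cycle} and its proof, $\Irr^x(H)=\Irr(H/[P,P])$, and this set contains exactly one fixed character $\theta$.
  This proves the claim for $H$.

  In $S_n$, exactly one fixed character $\chi$ has $\chi_+(x)\neq\chi_-(x)$, and it satisfies $\chi(x)=\pm1$ \cite[Section~2.5]{jk}.
  It is labelled by the self-conjugate partition with diagonal hook-lengths $b_1,\dotsc,b_s$.
  By property (c), $\Gamma\chi=\theta$, and every other fixed character of $S_n$ vanishes at $x$.
  The two constituents of such a character agree at $x$, so they vanish there too.
  This proves the claim for $S_n$.

  It remains to compare $\chi_\pm(x)$ with $\theta_\pm(x)$.
  Let $(G,\psi)$ be $(S_n,\chi)$ or $(H,\theta)$, and put $D=\psi_+(x)-\psi_-(x)$.
  Let $R$ be the sum of the squared absolute values at $x$ of the characters of the first kind.
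  Column orthogonality in $G$ and in $G\cap A_n$ gives
  \begin{displaymath}
    q=2R+|\psi(x)|^2,\qquad q=R+\tfrac12\big(|\psi(x)|^2+|D|^2\big),
  \end{displaymath}
  so $|D|^2=q$.
  Choose $u\in S_n$ conjugating $x$ to $x^{-1}$.
  By Lemma~\ref{lemma:fixed}, $u\in H$.
  If $u$ is even, the values $\psi_\pm(x)$ are real.
  If $u$ is odd, they are complex conjugates of each other.
  Hence $D^2=\sgn(u)q$, and in both groups the constituents can be labelled so that
  \begin{displaymath}
    \psi_\pm(x)=\psi(x)\cdot\frac{1\pm\sqrt{\sgn(u)q}}2.
  \end{displaymath}
  These values are non-zero, and $\theta(x)=\pm\chi(x)$.
  By property (a), the degrees of $\chi_\pm$ and $\theta_\pm$ have the same valuation.
  So $\chi_\pm\mapsto\theta_\pm$ completes the bijection.
\end{proof}

\end{document}
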